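\documentclass[reqno,11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\s}{\sigma}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{\bf A short proof of the quadratic life span\\ of periodic gravity-capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berti, Feola and Franzoi proved that, whatever the gravity, the depth and the positive surface tension, periodic water waves of size $\e$ in a high Sobolev norm keep that size for times of order $\e^{-2}$. We give a short self-contained proof, valid for every real Sobolev index $s>15/4$, which uses neither paradifferential calculus nor a local existence theorem. The energy is the Hessian of the Hamiltonian, evaluated on a power of the linearized operator applied to the time derivative of the solution. A single cubic correction, restricted to frequencies below $\e^{-2}$, makes it almost conserved. The same energy also gives their reduction to cubic Birkhoff normal form.
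\end{abstract}

\section{Introduction and main results}

Let an ideal fluid in potential motion fill the region
\[
\{(x,y)\in\T\times\R\,:\,-h<y<\eta(t,x)\}\,,\qquad \T:=\R/2\pi\Z\,,\qquad h\in(0,+\infty]\,.
\]
Its velocity potential $\Phi$ is the harmonic function of finite energy with no flux through the bottom and with trace $\psi$ on the free surface. In terms of the Dirichlet-Neumann operator $G(\eta)\psi:=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$, the motion under gravity $g\geq0$ and surface tension $\kappa>0$ is governed by the equations of Zakharov \cite{Zak} and Craig-Sulem \cite{CrSu},
\begin{equation}\label{WW}
\left\{\begin{aligned}
\pa_t\eta&=G(\eta)\psi\,,\\
\pa_t\psi&=-g\eta-\frac12\psi_x^2+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}
+\kappa\,\pa_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}\,.
\end{aligned}\right.
\end{equation}
They have the form $\pa_t\eta=\nabla_\psi H$, $\pa_t\psi=-\nabla_\eta H$, where
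\[
H:=\int_\T\Big(\frac12\psi\,G(\eta)\psi+\frac g2\eta^2+\kappa\big(\sqrt{1+\eta_x^2}-1\big)\Big)dx\,.
\]
We take $\eta$ in the Sobolev spaces $H^s_0$ of functions with zero average, and $\psi$ in the spaces $\dot H^s$ of functions modulo constants, which we identify with $H^s_0$.

Set $D:=-\ii\pa_x$ and $G_0:=G(0)=D\tanh(hD)$, which is $|D|$ if $h=+\infty$. The complex unknown
\[
u:=\frac{\Lambda\psi+\ii\Lambda^{-1}\eta}{\sqrt2}=\sum_{j\neq0}u_j\frac{e^{\ii jx}}{\sqrt{2\pi}}\,,
\qquad \Lambda:=G_0^{\frac14}(g+\kappa D^2)^{-\frac14}\,,
\]
identifies $H_0^{s+\frac14}\times\dot H^{s-\frac14}$ with $\dot H^s(\T;\mathbb C)$ and turns \eqref{WW} into $\pa_tu=\ii\pa_{\bar u}H$. The Taylor expansion of $H$ begins with
\begin{equation}\label{H23}
H^{(2)}=\sum_{j\neq0}\Omega(j)|u_j|^2\,,\qquad
H^{(3)}=\frac12\int_\T\eta\big(\psi_x^2-(G_0\psi)^2\big)dx\,,
\end{equation}
where $H^{(3)}$ is read off the second equation in \eqref{WW}, and
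\begin{equation}\label{Omega}
\Omega(j):=\sqrt{|j|\tanh(h|j|)(g+\kappa j^2)}=\sqrt\kappa\,|j|^{\frac32}\big(1+O(j^{-2})\big)\,.
\end{equation}
With $u_j^+:=u_j$ and $u_j^-:=\overline{u_j}$, a monomial $u_{j_1}^{\s_1}u_{j_2}^{\s_2}u_{j_3}^{\s_3}$ is \emph{resonant} if $\sum_i\s_i\Omega(j_i)=0$. The sum of the resonant monomials of $H^{(3)}$ is denoted by $H^{(3)}_{BNF}$. For some values of $(\kappa,g,h)$ it does not vanish.

Berti, Feola and Franzoi \cite{BFF} showed that, in spite of these resonances, solutions of size $\e$ live for times of order $\e^{-2}$. Their argument starts from the paradifferential reduction of \eqref{WW} to constant coefficients, carried out in the monograph of Berti-Delort \cite{BD}. The purpose of this paper is to prove their results directly. Apart from the Hamiltonian form of \eqref{WW}, we use only textbook analysis.
\\[1mm]
{\it Main results.} The following is Theorem 1.2 of \cite{BFF}, with an explicit range of $s$.

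\begin{theorem}{\bf (Quadratic life span)}\label{thm:life}
Let $\kappa>0$, $g\geq0$, $h\in(0,+\infty]$, and let $s>15/4$ be real. There are $\e_0,c,C>0$ such that, if $0<\e\leq\e_0$ and
$\|\eta_0\|_{H_0^{s+1/4}}+\|\psi_0\|_{\dot H^{s-1/4}}\leq\e$, then \eqref{WW} has exactly one classical solution
\[
(\eta,\psi)\in C^0\big([-c\e^{-2},c\e^{-2}];H_0^{s+\frac14}\times\dot H^{s-\frac14}\big)
\]
with initial value $(\eta_0,\psi_0)$. On this interval $\|\eta\|_{H_0^{s+1/4}}+\|\psi\|_{\dot H^{s-1/4}}\leq C\e$.
\end{theorem}

In \cite{BFF} this is deduced from a conjugacy to Birkhoff normal form, which is Theorem 1.1 there. Our proof does not need it, but we recover it afterwards from the same energy.

\begin{theorem}{\bf (Cubic Birkhoff normal form)}\label{thm:BNF}
Let $\kappa,g,h$ be as above and $s\geq27/4$. Give $\dot H^s$ the equivalent norm $\|\Omega(D)^{2s/3}\cdot\|_{L^2}$. There are $\bar\e,C>0$ and, for $\|u\|_{\dot H^s}\leq\bar\e$, invertible $\R$-linear operators $\mathfrak B(u)$ on $\dot H^s$, with
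$\|\mathfrak B(u)^{\pm1}\|\leq1+C\|u\|_{\dot H^s}$, having the following property. If $u\in C^0([-T,T];\dot H^s)$ solves \eqref{WW} and stays in this ball, then $z:=\mathfrak B(u)u$ solves
\begin{equation}\label{BNF}
\pa_tz=\ii\Omega(D)z+\ii\pa_{\bar z}H^{(3)}_{BNF}(z,\bar z)+\cX\,,
\end{equation}
where
\begin{equation}\label{BNFest}
\|\cX\|_{\dot H^{s-\frac32}}\leq C\|z\|_{\dot H^s}^3\,,\qquad
\Big|{\rm Re}\int_\T|D|^s\cX\cdot\overline{|D|^sz}\,dx\Big|\leq C\|z\|_{\dot H^s}^4\,.
\end{equation}
\end{theorem}

As $\cX$ is less regular than $z$, the real part in \eqref{BNFest} means the limit of its Fourier truncations, as a distribution in $t$. The substance of Theorem \ref{thm:BNF} is the nonlinear map $u\mapsto z$. We make no claim that $\mathfrak B(u)$ is paradifferential.

The proof of Theorem \ref{thm:life} rests on four observations.

\smallskip
1. The function $\pa_tu$ solves the linearized equation $\pa_tv=L(u)v$, whose natural energy is the Hessian $d^2H(u)[v,v]$. To reach higher norms we apply to $\pa_tu$ a power of $L(u)$ itself. There is no commutator with $L(u)$ to estimate, and so no need for a good unknown, a symmetrizer or a symbolic calculus.

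2. The quadratic terms of \eqref{WW} have order $1$, against the order $3/2$ of the linear ones. Therefore the cubic part of the derivative of this energy gains half a derivative. Dividing by the three-wave phases gains another half.

3. The resulting cubic corrector thus tolerates the quadratic terms of \eqref{WW}. It falls short by half a derivative on the higher terms, but these carry one more power of $\e$. If we keep only the frequencies below $N$ in the corrector, the derivative of the corrected energy is
\[
O\big(N^{-\frac12}\e^3+\e^4+N^{\frac12}\e^5\big)\,,
\]
which is $O(\e^4)$ for $N=\e^{-2}$. No cancellation in the quartic terms is required.

4. As in \cite{BFF}, only finitely many modes take part in resonances. We control them by the Hamiltonian.

\smallskip\noindent
{\it Literature.} Local well-posedness for \eqref{WW} is classical, see \cite{ABZ,Lannes} and their references. So is the analyticity of $G(\eta)$ in $\eta$, see \cite{CM,Lannes,BMV}. We reprove the case we need by the usual flattening of the domain.
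\\[1mm]
{\it Energies.} Rousset-Tzvetkov \cite{RT} treated surface tension with energies based on the Hamiltonian structure and on space and time derivatives. This is the closest precedent for the first observation. Time derivatives also enter the modified energies of Planchon-Tzvetkov-Visciglia \cite{PTV}, and Alazard-Burq-Zuily \cite{ABZ} differentiate the equations with a power of their principal symbol. Correcting the energy instead of the unknown is the modified energy method of Hunter-Ifrim-Tataru-Wong \cite{HITW}. For pure capillary waves, $\e^{-2}$ estimates of this type are due to Ifrim-Tataru \cite{IT} and Ionescu-Pusateri \cite{IP1}.
\\[1mm]
{\it Normal forms.} We borrow the idea of stopping a normal form at a frequency depending on $\e$ from Ionescu-Pusateri \cite{IP2}, who reached times $\e^{-5/3+}$ on $\T^2$ for almost all parameters. Feola-Montalto-Murgante \cite{FMM} recently improved this to $\e^{-2}$. Both proofs are paradifferential. On $\T$, times $\e^{-n}$ with arbitrary $n$ are obtained for almost all parameters in \cite{BD,BMM}. The identification of the resonant terms in Section \ref{sec:BNF} follows \cite{BFP,BFF}.

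\section{Functional setting and Hessian of the Hamiltonian}

We measure regularity in powers of $\Omega(D)$. For $\tau\in\R$ let $V^\tau$ be the space $\dot H^{\frac34+\frac32\tau}(\T;\mathbb C)$, regarded as a real Hilbert space with scalar product
\[
(u,v)_\tau:=2\,{\rm Re}\sum_{j\neq0}\Omega(j)^{1+2\tau}u_j\overline{v_j}
\]
and norm $\|\cdot\|_\tau$. Thus $\|u\|_0^2=2H^{(2)}(u)$, and one $x$-derivative costs $2/3$ in this scale. We fix
\[
r:=(4s-3)/6>2\,,\qquad\text{so that}\qquad V^r=\dot H^s\,.
\]
The operator $L_0:=\ii\Omega(D)$ is skew-symmetric for each $(\cdot,\cdot)_\tau$ and maps $V^\tau$ isometrically onto $V^{\tau-1}$. The system \eqref{WW} and its Hamiltonian structure read
\begin{equation}\label{Ham}
\pa_tu=X(u)=L_0u+X_2(u)+X_{\geq3}(u)\,,\qquad dH(u)[v]=(L_0^{-1}X(u),v)_0\,.
\end{equation}

\noindent{\bf Notation.} A map between Banach spaces is called \emph{analytic} if it is the sum of a normally convergent power series on some ball around $0$. It is only evaluated on small balls. This class is stable under products, derivatives, composition and Neumann series. A subscript $n$ denotes the homogeneous part of degree $n$, and $X_2[a,b]$, $K[a,b,c]$, etc.\ are the associated symmetric $\R$-multilinear maps. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\kappa,g,h$ and on the regularity indices. All our constructions commute with translations in $x$.

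\begin{lemma}{\bf (Vector field)}\label{lem:X}
Let $\rho>2/3$. Then $H:V^\rho\to\R$ and $X:V^\rho\to V^{\rho-1}$ are analytic, and
\begin{equation}\label{X2}
\|X_2[a,b]\|_{\rho-\frac23}\lesssim\|a\|_\rho\|b\|_\rho\,.
\end{equation}
\end{lemma}

\begin{proof}
In the real variables $V^\rho=H_0^{p+\frac12}\times\dot H^p$ with $p:=\frac12+\frac32\rho>\frac32$.

We parametrize the fluid domain by $\Sigma:=\T\times(-h,0)$ through $(x,y)\mapsto(x,y+\beta(y)\eta(x))$, where $\beta\in C_c^\infty((-h,0])$ and $\beta(0)=1$. Let $\varphi$ be the potential in these coordinates. For every $\tilde\varphi$ with gradient in $L^2(\Sigma)$, Green's formula gives
\begin{equation}\label{Green}
\int_\T\tilde\varphi|_{y=0}\,G(\eta)\psi=\int_\Sigma(I+A)\nabla\varphi\cdot\nabla\tilde\varphi\,,\qquad
A:=\begin{pmatrix}\beta'\eta&-\beta\eta_x\\-\beta\eta_x&\frac{\beta^2\eta_x^2-\beta'\eta}{1+\beta'\eta}\end{pmatrix}.
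\end{equation}
Let $\Gamma\psi$ be the value of $\nabla\varphi$ for $\eta=0$. Let $P$ be the orthogonal projector of $L^2(\Sigma)^2$ onto the gradients of functions vanishing at $y=0$. By \eqref{Green} we have $P(I+A)\nabla\varphi=0$, $P\Gamma=0$ and $\Gamma^*\Gamma=G_0$. Since $\nabla\varphi-\Gamma\psi$ lies in the range of $P$, we get $(I+PA)\nabla\varphi=\Gamma\psi$, and hence
\[
G(\eta)=\Gamma^*(I+A)(I+PA)^{-1}\Gamma\,.
\]
Set $\mathcal Y:=L^2((-h,0);H^{p-\frac12}(\T))^2$. The operators $P$ and $\Gamma$ act separately on each Fourier mode $j$ in $x$, with $L^2$ norms at most $1$ and $|j|^{1/2}$. So $P:\mathcal Y\to\mathcal Y$, $\Gamma:\dot H^p\to\mathcal Y$ and $\Gamma^*:\mathcal Y\to H_0^{p-1}$ are bounded. As $H^{p-\frac12}$ is an algebra, $A\in\cL(\mathcal Y)$ is analytic in $\eta\in H^{p+\frac12}$. Therefore so is $G(\eta)\in\cL(\dot H^p,H_0^{p-1})$. As $H^{p-1}$ is an algebra too, $H$ is analytic, and so is the right-hand side of \eqref{WW} with values in $H_0^{p-1}\times\dot H^{p-\frac32}=V^{\rho-1}$.

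By \eqref{H23},
\[
X_2=\Big(D(\eta D\psi)-G_0(\eta G_0\psi)\,,\ \tfrac12(G_0\psi)^2-\tfrac12\psi_x^2\Big),
\]
and we must bound it in $V^{\rho-\frac23}=H_0^{p-\frac12}\times\dot H^{p-1}$. This is immediate for the second component. The $j$-th Fourier coefficient of the first is a constant times $\sum_{n+m=j}b_{jm}\eta_n\psi_m$, where $b_{jm}:=jm-G_0(j)G_0(m)$. If $|n|\leq|m|/2$, then $j$ and $m$ are comparable and have the same sign, so that
\[
b_{jm}=|jm|\big(1-\tanh(h|j|)\tanh(h|m|)\big)=O(1)\,.
\]
Otherwise $|j|\leq3|n|$, and we use $|b_{jm}|\leq2|jm|$. In both cases
\[
|j|^{p-\frac12}|b_{jm}|\lesssim|m|^{p-\frac12}+|n|^{p+\frac12}|m|\,.
\]
The sequences $(\eta_n)$ and $(m\psi_m)$ are in $\ell^1$, so Young's inequality and polarization give \eqref{X2}.
\end{proof}

We write the linearized operator as
\[
L(u):=dX(u)=L_0S(u)\,,\qquad S(u)=I+S_1(u)+\dots
\]
By \eqref{Ham}, $(S(u)a,b)_0=d^2H(u)[a,b]$. Thus $S(u)$ is the Hessian of $H$, and it is symmetric in $V^0$.

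\begin{lemma}{\bf (Hessian)}\label{lem:S}
Let $\rho>2/3$ and $|\tau|\leq\rho$. Then $S:V^\rho\to\cL(V^\tau)$ is analytic, and
\begin{equation}\label{S1}
\|S_1(a)b\|_{\tau+\frac13}\lesssim\|a\|_\rho\|b\|_\tau\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau=\rho$ this is Lemma \ref{lem:X}, because $S_1(a)b=2L_0^{-1}X_2[a,b]$. Each term of the power series of $S$ is symmetric in $V^0$. By duality it has the same bound on $V^{-\rho}$ as on $V^\rho$, and $S_1(a)$ maps $V^{-\rho-\frac13}$ to $V^{-\rho}$. Interpolation gives the other indices.
\end{proof}

\noindent{\bf Galerkin truncations.} For $M\leq\infty$ let $\Pi_M$ be the projector on the modes $|j|\leq M$. Formula \eqref{Ham} and both lemmas remain true, with the same constants, if $V^\tau$, $X$, $S$ are replaced by $\Pi_MV^\tau$, $\Pi_MX$, $\Pi_MS$. Sections \ref{sec:E} and \ref{sec:NF} use nothing else about the nonlinearity, besides translation invariance. We make this replacement there without changing notation, and \emph{all constants and radii are independent of $M$}.

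\section{An energy without loss of derivatives}\label{sec:E}

\begin{proposition}{\bf (Hessian energy)}\label{prop:E}
There are analytic functions $E,\dot E:V^r\to\R$ such that $dE(u)[X(u)]=\dot E(u)$ whenever $X(u)\in V^r$, and
\[
E(u)=\|u\|_r^2+O(\|u\|_r^3)\,,\qquad\dot E(u)=\cC(u)+O(\|u\|_r^4)\,,
\]
where $\cC$ is a cubic form satisfying
\begin{equation}\label{Cgain}
|\cC[a,b,c]|\lesssim\|a\|_{r-\frac13}\|b\|_r\|c\|_r\,.
\end{equation}
\end{proposition}

For integer $r$ the energy is just $E=(SW,W)_0$ with $W=-L^{r-1}X$. The other values of $r$ are reached by the classical resolvent formula for fractional powers.

\begin{proof}
{\bf Step 1. Definition.} Write $r=k+\theta$ with $k\in\N$ and $0\leq\theta<1$. Let $\mu$ be the Dirac mass at $0$ if $\theta=0$, and $d\mu:=\frac2\pi\sin(\pi\theta)\lambda^{2\theta-1}d\lambda$ on $(0,\infty)$ otherwise. In both cases $\int(\lambda^2+\omega^2)^{-1}d\mu(\lambda)=\omega^{2\theta-2}$ for $\omega>0$. Therefore, for every $\tau$,
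\[
R_0:v\mapsto\big((\lambda-L_0)^{-1}v\big)_\lambda\quad\text{is an isometry of}\quad
V^{\tau+\theta-1}\quad\text{into}\quad\cH^\tau:=L^2(d\mu;V^\tau)\,.
\]
Operators on $V^\tau$ act on $\cH^\tau$ pointwise in $\lambda$. For $\lambda\geq0$ set
\[
Z_\lambda:=(\lambda-L_0)^{-1}L_0\,,\qquad U_\lambda(u):=\big(I-Z_\lambda(S(u)-I)\big)^{-1}\,.
\]
The multipliers $Z_\lambda$ have norm at most $1$ on every $V^\tau$. By Lemma \ref{lem:S} and a Neumann series, $U:V^\rho\to\cL(\cH^\tau)$ is analytic for $\rho>2/3$ and $|\tau|\leq\rho$. Since $\lambda-L=(\lambda-L_0)U_\lambda^{-1}$, we have
\begin{equation}\label{resolvent}
U_\lambda(\lambda-L_0)^{-1}=(\lambda-L)^{-1}:V^{\tau-1}\to V^\tau\,.
\end{equation}
We define
\begin{equation}\label{defE}
W(u):=UR_0L^kX=\big((\lambda-L)^{-1}L^kX\big)_\lambda\,,\qquad E(u):=(SW,W)_{\cH^0}\,.
\end{equation}
Each factor $L$ lowers the index by one, so $L^kX:V^r\to V^{\theta-1}$ and $W:V^r\to\cH^0$ are analytic. Lowering all indices by one, $W:V^{r-1}\to\cH^{-1}$ is analytic as well. The linear part $W_1=R_0L_0^{k+1}$ is an isometry of $V^{r+\tau}$ into $\cH^\tau$. Hence $E=\|u\|_r^2+O(\|u\|_r^3)$.

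\smallskip\noindent
{\bf Step 2. Derivative.} Let $u\in V^r$. A dot denotes the derivative in the direction $X(u)\in V^{r-1}$. By Lemma \ref{lem:S} with $\rho=r-1$, the map $\dot S:V^r\to\cL(V^\tau)$ is analytic for $|\tau|\leq r-1$. We have $\dot X=LX$ and $\dot U=UZ\dot SU$, and $L$ commutes with its resolvent \eqref{resolvent}. The Leibniz rule gives, in $\cH^{-1}$,
\begin{equation}\label{eqW}
\dot W=LW+F\,,\qquad F:=UZ\dot SW+UR_0\sum_{m=0}^{k-1}L^{k-1-m}L_0\dot SL^mX\,.
\end{equation}
Here $L^mX$ belongs to $V^{r-1-m}$, on which $\dot S$ is bounded. So each term of the sum lies in $V^{\theta-1}$, and $F:V^r\to\cH^0$ is analytic.

If $X(u)\in V^r$, then $\dot W\in\cH^0$. Thus $LW=L_0SW$ is in $\cH^0$, and it is orthogonal to $SW$. It follows that $dE(u)[X(u)]$ equals
\begin{equation}\label{Edot}
\dot E(u):=(\dot SW+2SF,W)_{\cH^0}\,,
\end{equation}
which is analytic on $V^r$ and vanishes to third order.

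\smallskip\noindent
{\bf Step 3. Cubic part.} By \eqref{eqW} and \eqref{Edot}, $\cC(u)=(Q(u,u),W_1u)_{\cH^0}$, where
\[
Q(a,b):=(I+2Z)S_1(L_0a)W_1b+2R_0\sum_{m=0}^{k-1}L_0^{k-m}S_1(L_0a)L_0^{m+1}b\,.
\]
Let $\gamma\in\{0,\frac13\}$ and $\rho:=r-1-\gamma>\frac23$. We apply \eqref{S1} with $\tau=-\gamma$ in the first term and with $\tau=\rho-m\geq-\frac13$ in the sum. This bounds $Q(a,b)$ in $\cH^{\frac13-\gamma}$, and so
\[
|(Q(a,b),W_1c)_{\cH^0}|\lesssim\|a\|_{r-\gamma}\|b\|_{r-\gamma}\|c\|_{r+\gamma-\frac13}\,.
\]
The two values of $\gamma$ allow us to put the weaker norm on any of the three arguments. This proves \eqref{Cgain}.
\end{proof}

Comparing the cubic terms of $dE[X]=\dot E$ we find, for trigonometric polynomials $u$,
\begin{equation}\label{Cformula}
\cC(u)=dE_3(u)[L_0u]+2(u,X_2(u))_r\,.
\end{equation}

\section{Normal form correction at cubic degree}\label{sec:NF}

\begin{proposition}{\bf (Modified energy)}\label{prop:mod}
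Let $M<\infty$ and $N\geq1$. There is a function $\cE_N$ such that, for $\|u\|_r$ small,
\begin{gather}
C_1^{-1}\|u\|_r^2\leq\cE_N(u)\leq C_1\|u\|_r^2\,,\label{equiv}\\
|d\cE_N(u)[X(u)]|\lesssim N^{-\frac12}\|u\|_r^3+\|u\|_r^4+N^{\frac12}\|u\|_r^5\,.\label{key}
\end{gather}
The constants and the smallness condition do not depend on $M$ and $N$.
\end{proposition}

The proof requires a lower bound for the phases and the solution of a homological equation.

\subsection{Three-wave interactions}

A translation invariant cubic form is a sum $\sum_\nu c_\nu u_{j_1}^{\s_1}u_{j_2}^{\s_2}u_{j_3}^{\s_3}$ with symmetric coefficients. Here $\nu$ runs over the triples $(j_i,\s_i)_{i=1,2,3}$ with $j_i\neq0$ and $\sum_i\s_ij_i=0$. Differentiation in the direction $L_0u$ multiplies $c_\nu$ by $\ii\phi_\nu$, where $\phi_\nu:=\sum_i\s_i\Omega(j_i)$. The superscript ${\rm res}$ denotes the part of the sum where $\phi_\nu=0$. Let $n_1\geq n_2\geq n_3$ be the numbers $|j_i|$ in decreasing order, so that $n_1=n_2+n_3$.

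\begin{lemma}{\bf (Phases)}\label{lem:phase}
There is $n_0$ such that $\phi_\nu=0$ implies $n_1\leq n_0$. If $\phi_\nu\neq0$, then $|\phi_\nu|\gtrsim n_1^{1/2}n_3$.
\end{lemma}

\begin{proof}
By convexity and $n_2\geq n_1/2$,
\[
n_1^{\frac32}-n_2^{\frac32}-n_3^{\frac32}\geq\tfrac32n_2^{\frac12}n_3-n_3^{\frac32}
\geq\tfrac12n_2^{\frac12}n_3\geq\tfrac13n_1^{\frac12}n_3\,.
\]
By \eqref{Omega}, $|\phi_\nu|\geq\Omega(n_1)-\Omega(n_2)-\Omega(n_3)\geq\frac13\sqrt\kappa\,n_1^{1/2}n_3-O(1)$. This proves the claim for $n_1$ large, and only finitely many triples remain.
\end{proof}

We shall use that, for nonnegative sequences,
\begin{equation}\label{sum}
\sum_\nu n_3^{-1}a_{j_1}b_{j_2}c_{j_3}\lesssim\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2}\,.
\end{equation}
To see this, fix the index of smallest modulus and apply Cauchy-Schwarz to the other two. Then sum over that index, using $(1/n)_n\in\ell^2$.

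\begin{lemma}{\bf (Homological equation)}\label{lem:hom}
Let $\cC$ be any real, translation invariant cubic form satisfying \eqref{Cgain}. Let $K$ be the real cubic form with coefficients $c_\nu/(\ii\phi_\nu)$ if $\phi_\nu\neq0$, and $0$ otherwise. Then
\begin{equation}\label{Kgain}
|K[a,b,c]|\lesssim\|a\|_{r-\frac23}\|b\|_r\|c\|_r\,,
\end{equation}
and $dK(u)[L_0u]=\cC(u)-\cC^{\rm res}(u)$ for $u\in V^{r+\frac13}$.
\end{lemma}

\begin{proof}
Test \eqref{Cgain} on the functions $e^{\ii jx}$ and $\ii e^{\ii jx}$, with the highest frequency in the first argument. This gives $|c_\nu|\lesssim n_1^{-1/2}\prod_i\Omega(j_i)^{r+1/2}$. By Lemma \ref{lem:phase} the coefficients of $K$ are $O\big(n_1^{-1}n_3^{-1}\prod_i\Omega(j_i)^{r+1/2}\big)$. Since $n_1^{-1}\lesssim\Omega(j_1)^{-2/3}$, \eqref{Kgain} follows from \eqref{sum}. The identity holds monomial by monomial and extends by density.
\end{proof}

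\subsection{The truncated corrector}

\begin{proof}[{\bf Proof of Proposition \ref{prop:mod}}]
We first let the Hamiltonian take care of the low modes, by setting
\[
\widetilde E(u):=E(u)-\|\Pi_{n_0}u\|_r^2+H(u)=\|(I-\Pi_{n_0})u\|_r^2+\tfrac12\|u\|_0^2+O(\|u\|_r^3)\,.
\]
Its quadratic part is equivalent to $\|u\|_r^2$. Since $dH[X]=0$, we have
\[
d\widetilde E(u)[X(u)]=\widetilde\cC(u)+O(\|u\|_r^4)\,,\qquad
\widetilde\cC(u):=\cC(u)-2(\Pi_{n_0}u,X_2(u))_r\,.
\]
The form $\widetilde\cC$ still satisfies \eqref{Cgain}, by \eqref{X2} with $\rho=r-\frac13$. By \eqref{Cformula},
\[
\widetilde\cC(u)=dE_3(u)[L_0u]+2\big((I-\Pi_{n_0})u,X_2(u)\big)_r\,.
\]
Every coefficient of the first term contains the factor $\phi_\nu$, and every monomial of the second has $n_1>n_0$. Hence $\widetilde\cC^{\rm res}=0$.

Let $\widetilde K$ be given by Lemma \ref{lem:hom} applied to $\widetilde\cC$, and set
\[
\cE_N(u):=\widetilde E(u)-\widetilde K(v)\,,\qquad v:=\Pi_Nu\,.
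\]
Then \eqref{equiv} follows from \eqref{Kgain}, and
\[
d\cE_N(u)[X(u)]=\widetilde\cC(u)-\widetilde\cC(v)
-3\widetilde K\big[\Pi_NX_2(u)+\Pi_NX_{\geq3}(u),v,v\big]+O(\|u\|_r^4)\,.
\]
By \eqref{Cgain} and \eqref{Omega},
\[
|\widetilde\cC(u)-\widetilde\cC(v)|\lesssim\|u-v\|_{r-\frac13}\|u\|_r^2\lesssim N^{-\frac12}\|u\|_r^3\,.
\]
By Lemma \ref{lem:X},
\[
\|X_2(u)\|_{r-\frac23}\lesssim\|u\|_r^2\,,\qquad
\|\Pi_NX_{\geq3}(u)\|_{r-\frac23}\lesssim N^{\frac12}\|X_{\geq3}(u)\|_{r-1}\lesssim N^{\frac12}\|u\|_r^3\,.
\]
Together with \eqref{Kgain}, these bounds give \eqref{key}.
\end{proof}

\section{Quadratic life span and Birkhoff normal form}

\subsection{Energy estimate and proof of Theorem \ref{thm:life}}

\noindent{\bf Step 1. Existence and the bound.} By equivalence of norms we may assume $\|u_0\|_r\leq\e$. Let $u^M$ solve the finite dimensional system $\pa_tu^M=\Pi_MX(u^M)$ with $u^M(0)=\Pi_Mu_0$. We apply Proposition \ref{prop:mod} with $N:=\e^{-2}$. As long as $\|u^M\|_r\leq2C_1\e$, the right-hand side of \eqref{key} is $O(\e^4)$. So, for some $C_2>0$,
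\[
\|u^M(t)\|_r^2\leq C_1^2\e^2+C_2\e^4|t|\leq2C_1^2\e^2\qquad\text{if}\quad|t|\leq T_\e:=C_1^2C_2^{-1}\e^{-2}\,.
\]
By continuity, $u^M$ exists and satisfies this bound on all of $[-T_\e,T_\e]$. Moreover $\pa_tu^M$ is bounded in $V^{r-1}$. By Ascoli's theorem a subsequence converges, uniformly in time, in $V^\rho$ for every $\rho<r$. The limit $u$ solves \eqref{WW}, satisfies $\|u(t)\|_r\leq2C_1\e$, is Lipschitz in $V^{r-1}$ and, as $r>2$, is $C^1$ in $V^1$.

It remains to prove uniqueness and continuity in $V^r$. From now on $M=\infty$. Both follow from one linear estimate, valid in $V^0$ and in $\cH^0$. Let $\mathtt S(t)$ be a $C^1$ family of symmetric operators with $\|\mathtt S-I\|\leq\frac12$. If $v$ is Lipschitz and $\pa_tv=L_0\mathtt Sv+f$ with $f\in L^1_t$, then $L_0\mathtt Sv$ is orthogonal to $\mathtt Sv$ for almost every $t$. Hence, using Gronwall's lemma on a bounded interval,
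\begin{equation}\label{lin}
\frac d{dt}(\mathtt Sv,v)=\big((\pa_t\mathtt S)v+2\mathtt Sf,v\big)\,,\qquad
\sup_t\|v\|\leq C_{\mathtt S}\big(\|v(0)\|+\|f\|_{L^1_t}\big)\,.
\end{equation}

\noindent{\bf Step 2. Uniqueness.} Let $\tilde u$ be a solution, continuous in $V^r$, which equals $u$ at some time. Near that time it is small, and $v:=\tilde u-u$ solves $\pa_tv=L_0\mathtt Sv$ with $\mathtt S:=\int_0^1S(u+\vartheta v)\,d\vartheta$. By \eqref{lin}, $v=0$ there. So the set of times where $\tilde u=u$ is open and closed.

\smallskip\noindent
{\bf Step 3. Continuity.} The functions $w:=W(u)$ and $f:=F(u)$ are bounded and measurable in $\cH^0$. Moreover $w$ is Lipschitz in $\cH^{-1}$, and $\pa_tw=Lw+f$ by \eqref{eqW}. We use the Yosida regularization
\[
J_\ell:=\ell(\ell-L)^{-1}=I+U_\ell Z_\ell S\,,\qquad\ell\in\N\,.
\]
By \eqref{resolvent}, $w_\ell:=J_\ell w$ is Lipschitz in $\cH^0$, and
\[
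\pa_tw_\ell=Lw_\ell+f_\ell\,,\qquad f_\ell:=J_\ell f+U_\ell Z_\ell\dot Sw_\ell\,.
\]
The operators $U_\ell$ and $Z_\ell$ are uniformly bounded, and $Z_\ell\to0$ strongly. Thus $w_\ell(t)\to w(t)$ and $f_\ell(t)\to f(t)$ in $\cH^0$ for every $t$, with uniform bounds. By \eqref{lin} applied to $w_\ell-w_{\ell'}$, the convergence of $w_\ell$ is uniform. So $w$ is continuous in $\cH^0$. Since $dW(0)$ is an isometry, $\|u(t)-u(t')\|_r\leq2\|w(t)-w(t')\|_{\cH^0}$, and $u$ is continuous in $V^r$. Theorem \ref{thm:life} is proved. \qed

\smallskip
Step 3 applies to any solution which is small in $C^0_tV^r$. Passing to the limit in the identity in \eqref{lin} for $w_\ell$, it also shows that
\begin{equation}\label{EC1}
\frac d{dt}E(u(t))=\dot E(u(t))\,.
\end{equation}

\subsection{Change of variables and proof of Theorem \ref{thm:BNF}}\label{sec:BNF}

Here $r\geq4$. We write $O_\tau(a)$ for a function whose $V^\tau$ norm is $O(a)$.

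\smallskip\noindent
{\bf Step 1. A square root of the energy.} Let $R_0^*$ be the adjoint of $R_0:V^{\tau+\theta-1}\to\cH^\tau$, which is the same for all $\tau$, and let $U^*$ be the adjoint of $U$ in $\cH^0$. The operator $\mathcal M(u):=R_0^*U^*SUR_0$ is symmetric in $V^{\theta-1}$, and $\mathcal M(0)=I$. It is analytic from $V^\rho$ to $\cL(V^{\tau+\theta-1})$ for $\rho>2/3$ and $|\tau|\leq\rho$, and so is $\mathcal M^{1/2}$, defined by the binomial series. By \eqref{defE},
\[
E(u)=\|\Psi(u)\|_r^2\,,\qquad\Psi(u):=L_0^{-k-1}\mathcal M^{\frac12}L^kX=u+\Psi_2(u)+\dots
\]
For $r-2\leq\rho\leq r$ the map $\Psi:V^\rho\to V^\rho$ is analytic, since in it $S$ only acts at indices in $[\rho-r,\rho]\subset[-\rho,\rho]$. Each term of $\Psi_2$ contains one factor $S_1$, because $X_2(u)=\frac12L_0S_1(u)u$. So \eqref{S1} gives $\|\Psi_2[a,b]\|_{\rho+1/3}\lesssim\|a\|_\rho\|b\|_\rho$.

Set $\cD:=\pa_t-L_0$ and $q:=\Psi(u)$. Along a solution,
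\begin{equation}\label{eqq}
\cD q=Y(u)+O_{r-1}(\|u\|_r^3)\,,\qquad Y(u):=X_2(u)+d\Psi_2(u)[L_0u]-L_0\Psi_2(u)\,.
\end{equation}
The quadratic maps here are sums of monomials $u_{j_1}^{\s_1}u_{j_2}^{\s_2}e^{\ii j_3x}$, indexed by the triples $\nu$ with $\s_3=-$. The coefficients of $Y-X_2$ are those of $\Psi_2$ times $\ii\phi_\nu$. Hence $Y^{\rm res}=X_2^{\rm res}=\ii\pa_{\bar u}H^{(3)}_{BNF}$, which is a finite sum. Let $B$ be obtained by dividing the coefficients of $Y^{\rm nr}:=Y-Y^{\rm res}$ by $-\ii\phi_\nu$, so that
\begin{equation}\label{homB}
dB(v)[L_0v]-L_0B(v)=-Y^{\rm nr}(v)\,.
\end{equation}
For $r-1\leq\tau\leq r$ we have
\begin{equation}\label{YB}
\|Y[a,b]\|_{\tau-\frac23}+\|B[a,b]\|_{\tau-\frac13}\lesssim\|a\|_\tau\|b\|_\tau\,.
\end{equation}
The bound on $Y$ follows from those on $X_2$ and $\Psi_2$. It implies the bound on $B$ as in Lemma \ref{lem:hom}: test on exponentials, use $|\phi_\nu|\gtrsim\Omega(j_3)^{1/3}n_3$, and apply \eqref{sum}.

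Since $E_3(v)=2(\Psi_2(v),v)_r$, formula \eqref{Cformula} says that $\cC(v)=2(Y(v),v)_r$. If $K$ is the corrector of $\cC$ given by Lemma \ref{lem:hom}, then, for $v\in V^{r+\frac13}$,
\begin{equation}\label{BK}
2(B(v),v)_r=-K(v)\,,\qquad2(Y^{\rm res}(v),v)_r=\cC^{\rm res}(v)\,.
\end{equation}

\noindent{\bf Step 2. The variable $z$.} We set $\mathfrak B(0):=I$. By uniqueness we may assume that $u$ never vanishes. Let $\delta:=\|q\|_r=E(u)^{1/2}$. By \eqref{EC1} it is $C^1$ in time, with $|\pa_t\delta|\lesssim\delta^2$. For a large constant $\mathtt A$, we replace the cutoff at frequency $\e^{-2}$ by
\[
\chi:=\big(I+\mathtt A\delta\,\Omega(D)^{\frac13}\big)^{-1}\,.
\]
On every $V^\tau$, $\chi$ has norm at most $1$ and $\pa_t\chi=-\delta^{-1}(\pa_t\delta)(I-\chi)\chi$ has norm $O(\delta)$. Moreover
\begin{equation}\label{chi}
\|\chi f\|_{\tau+\frac13}\leq(\mathtt A\delta)^{-1}\|f\|_\tau\,,\qquad
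\|(I-\chi)f\|_{\tau-\frac13}\leq\mathtt A\delta\|f\|_\tau\,.
\end{equation}
By \eqref{YB} and \eqref{chi}, on the ball $\|m\|_r\leq2\delta$ the map $m\mapsto q+\frac12\chi B(\chi m)$ has a differential of norm $O(1/\mathtt A)$, both in $V^r$ and in $V^{r-1}$. So it has a unique fixed point $m$ in this ball. This is continuous in time in $V^r$, and $C^1$ in $V^{r-1}$ by the implicit function theorem. We define
\[
v:=\chi m\,,\qquad b:=\chi B(v)\,,\qquad z:=q+b\,,\qquad\text{so that}\quad m=\tfrac12(q+z)\,.
\]
Then $v$ is continuous in $V^{r+\frac13}$ and $C^1$ in $V^{r-\frac23}$. By \eqref{YB} and \eqref{chi},
\begin{equation}\label{close}
\|v-u\|_{r-\frac13}+\|z-u\|_{r-\frac13}\lesssim\delta^2\,,
\end{equation}
where implicit constants may now depend on $\mathtt A$. By \eqref{BK},
\begin{equation}\label{normz}
\|z\|_r^2=\|q\|_r^2+2(b,m)_r=E(u)-K(v)\,.
\end{equation}
Thus $z$ is a function of $u$, with $\|z\|_r=(1+O(\|u\|_r))\|u\|_r$. We take for $\mathfrak B(u)$ the rotation, in a real plane of $V^r$ containing $u$ and $z$, which carries the direction of $u$ to that of $z$, multiplied by $\|z\|_r/\|u\|_r$. It has the required bounds.

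\smallskip\noindent
{\bf Step 3. The remainder.} By \eqref{homB},
\[
\cD b=-\chi Y^{\rm nr}(v)+2\chi B[v,\cD v]+(\pa_t\chi)B(v)\,,\qquad
\cD v=\chi\cD q+\tfrac12\chi\cD b+(\pa_t\chi)m\,.
\]
Insert the first formula into the second and use \eqref{eqq}, \eqref{YB} and \eqref{chi}. The term containing $B[v,\cD v]$ has $V^{r-\frac23}$ norm at most $\frac12\|\cD v\|_{r-2/3}$ if $\mathtt A$ is large, and all the others are $O_{r-2/3}(\delta^2)$. Therefore
\begin{equation}\label{Dv}
\|\cD v\|_{r-\frac23}\lesssim\delta^2\,.
\end{equation}
By \eqref{YB}, \eqref{chi}, \eqref{close} and \eqref{Dv}, we get $\cD b=-Y^{\rm nr}(u)+O_{r-1}(\delta^3)$. Adding \eqref{eqq},
\[
\cD z=Y^{\rm res}(u)+O_{r-1}(\delta^3)=Y^{\rm res}(z)+\cX\,,\qquad\|\cX\|_{r-1}\lesssim\delta^3\,.
\]
This is \eqref{BNF} with the first estimate in \eqref{BNFest}.

Next we differentiate \eqref{normz}, using \eqref{EC1} and Lemma \ref{lem:hom}:
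\[
\frac d{dt}\|z\|_r^2=\cC(u)-\cC(v)+\cC^{\rm res}(v)-3K[\cD v,v,v]+O(\delta^4)=\cC^{\rm res}(z)+O(\delta^4)\,.
\]
The last equality follows from \eqref{Cgain}, \eqref{Kgain}, \eqref{close} and \eqref{Dv}. For $n\geq n_0$, \eqref{BNF} and \eqref{BK} give
\[
2(\Pi_n\cX,z)_r=\frac d{dt}\|\Pi_nz\|_r^2-\cC^{\rm res}(z)\,.
\]
Letting $n\to\infty$ we obtain $(\cX,z)_r=O(\delta^4)$. Finally, $\Omega(j)^{1+2r}=\kappa^{2s/3}|j|^{2s}+O(|j|^{2s-2})$ by \eqref{Omega}. Replacing the weight $\Omega(j)^{1+2r}$ by $\kappa^{2s/3}|j|^{2s}$ therefore changes $(\cX,z)_r$ by $O(\|\cX\|_{r-1}\|z\|_r)=O(\delta^4)$. This proves the second estimate in \eqref{BNFest}. \qed

\end{document}
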